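\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Logarithmic Vanishing of the Backbone at the Phase Transition of the Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of the $q$-coloring problem on sparse random graphs, for every $q\geq3$. Simulations of 3-coloring have indicated that the ``backbone'', the fraction of vertex pairs constrained alike in all ground states, jumps at the phase transition. We prove that it does not. At mean degree $\eps$ above the transition, the frozen and the free backbone are both at most of order $\log\log(1/\eps)/\log(1/\eps)$ in the large-size limit. Averaged over any interval of mean degrees there, however short, both are at least of order $1/\log(1/\eps)$. The ground state cost per vertex is accordingly of order $\eps/\log(1/\eps)$, up to a factor $\log\log(1/\eps)$. The transition is therefore continuous, but its order parameter vanishes more slowly than any power. The proofs make no assumption about replica symmetry breaking.
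\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Random combinatorial problems typically pass from solvable to unsolvable within a narrow range of a control parameter. In 3-coloring, this parameter is the mean degree $\alpha$ of a random graph on $n$ vertices. For small $\alpha$ the vertices can be colored so that no edge joins equal colors. For large $\alpha$ every coloring leaves a finite fraction of the edges monochromatic. The colorability threshold is sharp~\cite{AF}, and the cavity method places it at $\alpha\approx4.69$~\cite{MPWZ}.

The order of such transitions has drawn attention since Monasson {\it et al.}~\cite{Monasson} linked it to computational hardness. Their order parameter, the backbone, records what all ground states have in common. Culberson and Gent~\cite{CG} observed sudden freezing in colorable graphs, but speculated that the backbone of the optimal colorings might be continuous. Boettcher and Percus~\cite{BP} measured that backbone for $n\leq512$ and concluded that it is discontinuous. They reported that about 6\% of the vertex pairs are ``frozen'' at the transition and close to 20\% are ``free''. The same conclusion is drawn in Ref.~\cite{IBP}.

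Rigorous information is scarce. The ground state cost per vertex has a limit $\psi(\alpha)$~\cite{BGT}, and Kang and McDiarmid~\cite{KM} have recently asked how it grows with $\alpha$. For two colors, $\psi(1+\eps)$ is of order $\eps^3$~\cite{CGHS,GKK}. For three or more, we know of no earlier result that decides whether $\psi$ leaves zero with a positive slope. A logarithmic correction to linear growth was anticipated for random satisfiability in a nonrigorous replica calculation~\cite{BMW}.

In this paper we settle the order of the transition for all $q\geq3$ colors. Let $\alpha_*$ be the mean degree at which $\psi$ becomes positive. We prove that, for small $\eps$,
\begin{equation}
c\,\frac{\eps}{\log(1/\eps)}\;\leq\;\psi(\alpha_*+\eps)\;\leq\;K\,\frac{\eps\,\log\log(1/\eps)}{\log(1/\eps)},
\end{equation}
and that both backbones obey the corresponding bounds without the factor $\eps$ (Theorem~\ref{main}). This refutes the first-order scenario of Ref.~\cite{BP} and confirms the speculation of Ref.~\cite{CG}.

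The upper bound comes from merging vertices, which collapses many monochromatic edges into one. The lower bound comes from showing that a small cost can be removed by deleting edges at random, at a logarithmic loss of efficiency. We borrow three devices. Removing and reattaching vertices is the cavity computation, as in Ref.~\cite{ASS}. Fixing the colors of $o(n)$ vertices is a standard perturbation~\cite{Montanari}. Equation~(\ref{replace}) adapts a clause replacement inequality from Ref.~\cite{OpenAI} (see also Ref.~\cite{Gamarnik}), which gave a second proof of the satisfiability conjecture after that of Carenini~\cite{Carenini}.

Section~\ref{coloring} defines the observables. Section~\ref{method} develops the method and proves the two main estimates. Section~\ref{results} derives the critical behavior, and Sec.~\ref{conclusion} concludes.

\section{Coloring of random graphs}
\label{coloring}

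Fix $q\geq3$. Let $G=G(n,\alpha/n)$ be the random graph in which each vertex pair is an edge independently with probability $\alpha/n$. The ensemble with a fixed number of edges is treated in Sec.~\ref{results}. The cost $C(G)$ is the least number of monochromatic edges in a $q$-coloring, and a {\em ground state} is a coloring that attains it.

Bayati, Gamarnik and Tetali~\cite[Theorem 1]{BGT} proved that $C/n$ converges in probability to a constant for graphs with $\lfloor\alpha n/2\rfloor$ random edges. One edge changes $C$ by at most 1, so the same holds in $G(n,\alpha/n)$, and also in mean. The limit $\psi(\alpha)$ is nondecreasing and $\frac12$-Lipschitz. We locate the transition through the cost:
\begin{equation}
\alpha_*=\sup\{\alpha:\psi(\alpha)=0\},\qquad \bar\alpha=\alpha_*+1 .
\end{equation}
Here $\alpha_*\geq1$ because subcritical graphs have few cycles, and $\alpha_*<\infty$ by the first moment bound. If $\alpha_n\to\alpha$ and $G(n,\alpha_n/n)$ is colorable with probability bounded away from zero, then $\alpha\leq\alpha_*$. Statements valid for all $\alpha\leq\alpha_*$ therefore cover the whole colorability window.

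Following Ref.~\cite{BP}, a non-adjacent pair of vertices is {\em frozen} if it has equal colors in every ground state, and {\em free} if it has different colors in every ground state. Let $b_=(n,\alpha)$ and $b_{\neq}(n,\alpha)$ be the expected fractions of all $\binom n2$ pairs that are frozen and free. A new edge raises the cost exactly when it joins a frozen pair. Differentiating in the edge probability thus gives
\begin{equation}
\frac{d}{d\alpha}\,\frac{\E\,C(G)}{n}=\frac{n-1}{2(n-\alpha)}\;b_=(n,\alpha).
\label{slope}
\end{equation}
A jump of the frozen backbone would be a kink of $\psi$.

Throughout, $o(1)$ refers to $n\to\infty$ with all other quantities fixed, and ``w.h.p.'' means with probability $1-o(1)$. The constants $c,K,K_1,K_2,\eta,\gamma$ depend only on $q$.

\section{Grafting}
\label{method}

A {\em graft} is a finite forest $F$ in which some leaves, no two of them adjacent, are marked as {\em ports}. Its other vertices are {\em inner}. To form $G\oplus F$, add the inner vertices to $G$ as new vertices and identify the ports with independent uniform vertices of $G$.

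\begin{lemma}
\label{graft}
Let $G=G(n,\alpha_n/n)$ with $\alpha_n\to\alpha>0$, and let $F$ be a fixed graft.

(i) Choose a random vertex set $U$, and condition on the edges meeting $U$ forming a copy of $F$ with inner set $U$. Let $G_0$ be $G$ with these edges removed. The joint law of $G_0$ and the ports is within $o(1)$, in total variation, of that of $G$ and independent uniform vertices.

(ii) $G\oplus F$ and $G$ can be coupled so that w.h.p.\ they are isomorphic up to a bounded number of isolated vertices.

(iii) Adding a bounded number of uniformly random edges changes the law of $G$ by $o(1)$ in total variation.
\end{lemma}

{\it Proof.} Let $N_F$ count the embeddings of $F$ in $G$ under which the inner vertices have no further edges. If $F$ has $r$ components, then $\E N_F=\Theta(n^r)$. Disjoint embeddings are asymptotically independent, and overlapping ones contribute $O(n^{2r-1})$ to the second moment. Hence $N_F/\E N_F\to1$ in $L^2$. This ratio is the density of the conditioned graph in (i) with respect to $G$, so the two laws are $o(1)$ apart.

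By independence of the edges, $G_0$ is distributed as $G$ conditioned on $U$ being isolated. This is the case of an edgeless graft, so $G_0$ is also close to $G$. Given $G_0$ and $U$, the ports are uniform distinct vertices outside $U$. This proves (i). Up to the isolated vertices $U$, the conditioned graph is $G_0\oplus F$, which gives (ii). For (iii), the number of edges is binomial with diverging variance, and given this number the graph is uniform. $\Box$

We apply (i) by conditioning on the neighborhoods of a few random vertices. These converge in law to independent Poisson($\alpha$) branching trees. The quantities we average in this way are bounded, so we can sum over the shapes of the trees.

\subsection{Bounding the backbone from above}

\begin{proposition}
\label{upper}
There is $K_1\geq1$ with the following property. Let $\alpha_n\to\alpha\in[1,\bar\alpha]$, and evaluate the backbones at $(n,\alpha_n)$. Then
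\begin{equation}
b_{\neq}\geq\alpha e^{-\alpha}\,b_=-o(1).
\label{compare}
\end{equation}
If $\ell\geq2$ is an integer with $\psi(\alpha)\leq\frac12\exp(-K_1\ell\log\ell)$, then $\limsup_n\,(b_=+b_{\neq})\leq K_1/\ell$.
\end{proposition}

{\it Proof.} It suffices to work along a subsequence on which the countably many bounded sequences below converge.

{\it Step 1: frozen pairs produce free pairs.} Let $x,y$ be uniform vertices. With probability tending to $\alpha e^{-\alpha}$, the vertex $y$ has exactly one neighbor $w$. Every ground state of $G$ then restricts to a ground state of $G-y$ and gives $y$ and $w$ different colors. So if $x,w$ is frozen in $G-y$, then $x,y$ is free in $G$. Lemma~\ref{graft}(i) gives Eq.~(\ref{compare}). It remains to bound $b_{\neq}$.

{\it Step 2: the cost of a star.} Let $S_d$ be the star with one inner vertex and $d$ ports, and put
\begin{equation}
t_d=\lim\E\,[\,C(G\oplus S_d)-C(G)\,]\in[0,d].
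\end{equation}
This is nondecreasing in $d$. By Lemma~\ref{graft}(ii), grafting $S_d$ and then $S_{d'}$ has limiting expected cost $t_d+t_{d'}$. Identifying the two centers cannot lower the cost, so
\begin{equation}
t_{d+d'}\geq t_d+t_{d'}.
\label{super}
\end{equation}

Two uniform vertices $x,y$ are w.h.p.\ non-adjacent with no common neighbor. If they are free, identifying them produces a graph of cost greater than $C(G)\geq C(G-x-y)$. That graph is $G-x-y$ with one star grafted on, whose number of ports $\Delta$ is asymptotically Poisson($2\alpha$). Hence
\begin{equation}
\lim b_{\neq}\leq\E\,t_\Delta.
\label{freestar}
\end{equation}

{\it Step 3: few edges are always monochromatic.} Let $F_{i,j}$ consist of an inner edge $uv$, with $i$ ports attached to $u$ and $j$ ports attached to $v$. Let $\beta_{i,j}$ be the limiting probability that $uv$ is monochromatic in every ground state of $G\oplus F_{i,j}$.

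At most $C(G)$ edges of $G$ are monochromatic in every ground state. Count those, with orientation, whose neighborhood is a copy of $F_{i,j}$. With $\pi_i=e^{-\alpha}\alpha^i/i!$, Lemma~\ref{graft}(i) gives $\alpha\pi_i\pi_j\beta_{i,j}\leq2\psi(\alpha)$. Since $\alpha\geq1$,
\begin{equation}
\beta_{i,j}\leq2e^{2\bar\alpha}\,i!\,j!\,\psi(\alpha).
\label{beta}
\end{equation}

{\it Step 4: merging the defects of a large star.} Let $G'=G\oplus S_\ell$, with center $u$ and ports $z_1,\dots,z_\ell$. W.h.p.\ the ports are distinct and non-adjacent, with disjoint neighborhoods. For $I\subseteq\{1,\dots,\ell\}$, form $G_I$ from $G'$ by merging the $z_i$, $i\in I$, into one vertex $v$ and keeping only one edge $uv$. If $I$ is empty, $v$ is a new leaf at $u$.

Take a ground state of $G$, and let $I$ index the ports that have color 1 in it. Giving color 1 to $u$ and $v$ shows that $C(G_I)\leq C(G)+1$. Suppose some ground state of $G_I$ gives $u$ and $v$ different colors. Splitting $v$ again then yields a coloring of $G'$ of the same cost. Therefore
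\begin{equation}
C(G')\geq C(G)+2\ \Longrightarrow\ \text{for some $I$, $uv$ is monochromatic in every ground state of $G_I$.}
\label{merge}
\end{equation}

Now fix $I$ and condition on the degrees $d_i$ of the $z_i$, $i\in I$, in $G$. By Lemma~\ref{graft}(i), the event in Eq.~(\ref{merge}) has limiting probability $\beta_{\ell-|I|,\,j}$ with $j=\sum_{i\in I}d_i$. The sum of all $\ell$ degrees is asymptotically Poisson($\alpha\ell$). By the Chernoff bound, it exceeds $\lambda\ell$ with probability at most $e^{-\ell}+o(1)$, where $\lambda=\lceil2\bar\alpha\rceil+1$. A union bound over $I$ and Eq.~(\ref{beta}) give
\begin{equation}
t_\ell\leq1+\ell\left[e^{-\ell}+2^{\ell+1}e^{2\bar\alpha}\,\ell!\,(\lambda\ell)!\,\psi(\alpha)\right]\leq\tfrac32+e^{K_1\ell\log\ell}\,\psi(\alpha)\leq2
\end{equation}
for $K_1$ large enough.

For $1\leq d\leq\ell$, Eq.~(\ref{super}) now gives $t_d\leq2/\lfloor\ell/d\rfloor\leq4d/\ell$. For $d>\ell$ we have $t_d\leq d\leq d^2/\ell$. So Eq.~(\ref{freestar}) yields $\lim b_{\neq}\leq4\,\E\Delta^2/\ell$. Equation~(\ref{compare}) and an increase of $K_1$ finish the proof. $\Box$

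\subsection{Bounding the backbone from below}

In view of Eq.~(\ref{slope}), we need a lower bound on the growth of $\psi$. Set $K_2=30\bar\alpha e^{59\bar\alpha}$.

\begin{proposition}
\label{lower}
There is $\eta\in(0,1]$ with the following property. Let $\alpha_*<\alpha<\alpha+\theta\leq\bar\alpha$ and $\delta=\psi(\alpha)$, and suppose $\theta\leq\delta$. Then
\begin{equation}
\psi(\alpha+\theta)-\psi(\alpha)\geq\Lambda:=\frac{\eta\,\theta}{3\log(16K_2/\delta)}.
\end{equation}
\end{proposition}

{\it Proof.} Suppose instead that $\psi(\alpha+\theta)<\delta+\Lambda$. Since $\delta\leq\frac12$, we have $\Lambda\leq\delta/8$. Put
\begin{equation}
k=\lfloor(\delta-\Lambda)n\rfloor,\qquad p=\frac{\Lambda}{2K_2}\leq\frac1{16},\qquad N=n^{3/4}.
\end{equation}
We delete edges at random at rate $p$, condition on the cost falling to $k$, and show that this takes only about $K_2pn$ deletions. That is too few to remove a cost of $\Lambda n$. The constant $\gamma\in(0,\frac12)$ used below is fixed in Step 5, independently of $\eta$. Then $\eta$ is fixed in Step 2.

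{\it The model.} A {\em pin} at a vertex is a unit penalty incurred unless the vertex has color 1. An {\em anti-pin} is a unit penalty incurred if it has color 1. Take parameters
\begin{equation}
\alpha'\in[\alpha,\alpha+\theta],\qquad a\in[0,N],\qquad s\in[p,1].
\end{equation}
A {\em sample} consists of $G=G(n,\alpha'/n)$ and a list $P$ of Poisson($N$) pins at independent uniform vertices. Given the sample, perform three independent operations:
\begin{itemize}
\item delete each edge with probability $p$, and call the deleted set $D$;
\item discard each pin of $P$ with probability $s$, and let $L$ be the number discarded;
\item add $Y$ fresh pins at independent uniform vertices, where $Y$ is Poisson($a$).
\end{itemize}
For a coloring $\sigma$, let $H(\sigma)$ be the number of monochromatic edges of $G-D$ plus the penalties of the pins present. Define
\begin{equation}
Z=Z(G,P)=\PP(\min H\leq k\mid G,P)>0,\qquad\Psi(\alpha',a,s)=\E\log Z .
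\end{equation}
Write $\langle\cdot\rangle$ for the average over the three operations, conditioned on $\min H\leq k$.

Let $X$ be a list of further pins, anti-pins or edges, none of which can be deleted or discarded, and let $H_X$ be their total penalty. Let $h(X)$ be the $\langle\cdot\rangle$-probability that $\min(H+H_X)\leq k$. A list of vertices stands for pins at those vertices. For a new edge $e$ and a vertex $z$,
\begin{equation}
\frac{Z(G+e,P)}{Z}=p+(1-p)h(e),\qquad\frac{Z(G,P+z)}{Z}=s+(1-s)h(z).
\label{ratios}
\end{equation}
Both ratios lie in $[p,1]$. The Efron--Stein inequality therefore gives ${\rm Var}\log Z=O(n)$. So at any deterministic parameter values,
\begin{equation}
\log Z=\Psi+o(N)\quad\text{w.h.p.}
\label{conc}
\end{equation}

{\it Step 1: choice of parameters.} From now on, $(\alpha',a,s)$ is a maximizer of
\begin{equation}
\Psi(\alpha',a,s)+\eta\alpha'n+\gamma a-16sN.
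\label{objective}
\end{equation}
We pass to a subsequence on which $\alpha'$ converges.

We claim that $\alpha'>\alpha$ for large $n$. At the point $(\alpha+\theta,0,1)$ there are no pins. W.h.p.\ $C(G)\geq(\delta-o(1))n$ and $C(G)-k\leq\lceil2\Lambda n\rceil$. Split the monochromatic edges of a ground state into $\lceil2\Lambda n\rceil$ groups, each of size at least $\delta/(4\Lambda)$. A group meets $D$ with probability at least $1-e^{-\delta/(8K_2)}\geq\delta/(16K_2)$. If all groups meet $D$, then $\min H\leq k$. On the remaining samples we use $Z\geq p^{|E(G)|}$. Thus
\begin{equation}
\Psi(\alpha+\theta,0,1)\geq-2\Lambda n\log(16K_2/\delta)-o(n)=-\tfrac23\eta\theta n-o(n).
\end{equation}
Since $\Psi\leq0$ everywhere, this point gives a larger value of (\ref{objective}) than any point with $\alpha'=\alpha$. The claim follows.

Consequently $\partial\Psi/\partial\alpha'\geq-\eta n$. Evaluating the derivative as a sum over vertex pairs, we get for a uniformly random edge $e$
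\begin{equation}
\E\log\frac{Z}{Z(G+e,P)}\leq2\eta+o(1).
\label{edgeforce}
\end{equation}

{\it Step 2: a random pin is harmless on average.} Add $m$ random edges to $G$, with $m$ fixed. None of them is deleted with probability $(1-p)^m\geq2^{-m}$. So $Z$ is multiplied by at most $1-2^{-m}[1-h(e_1,\dots,e_m)]$. Equation~(\ref{edgeforce}) and Lemma~\ref{graft}(iii) give
\begin{equation}
\E\,[1-h(e_1,\dots,e_m)]\leq2^{m+1}m\eta+o(1).
\label{medges}
\end{equation}

Next, let $H'$ be any integer-valued function on colorings, and let $g\geq1$ be an integer. Then
\begin{equation}
\PP\big(\min(H'+\text{a random anti-pin})>k\big)\leq\PP\big(\min(H'+g\text{ random edges})>k\big)+1/g .
\label{replace}
\end{equation}
Here the edges have independent uniform endpoints. The inequality is trivial unless $\min H'=k$. In that case let $f$ be the fraction of vertices that have color 1 in all minimizers of $H'$. The left side equals $f$. The probability on the right is at least $1-(1-f^2)^g\geq1-1/(1+gf^2)$. This is at least $f-1/g$, because
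\begin{equation}
(1+gf^2)(1-f+1/g)=1+1/g-(1-f)(f-gf^2)\geq1 .
\end{equation}
Applying Eq.~(\ref{replace}) to one anti-pin at a time, we can replace $d$ random anti-pins by $gd$ random edges with error $d/g$.

Let $z$ be a uniform vertex, and let $G_0$ be $G$ with the edges at $z$ removed. Then $Z(G,P)\leq Z(G_0,P)$. If $z$ is given color 1, its edges cost no more than anti-pins at its neighbors. So $h(z)$ in $G$ is at least the value of $h$ for these anti-pins in $G_0$. By Lemma~\ref{graft}(i) and Eq.~(\ref{medges}), for all integers $d,g\geq1$,
\begin{equation}
\E\,[1-h(z)]\leq\PP\big({\rm Poisson}(\bar\alpha)>d\big)+d/g+2^{gd+1}gd\,\eta+o(1).
\end{equation}
Choose $d$, then $g$, then $\eta$, so that the right side is at most $\gamma/2+o(1)$.

{\it Step 3: random pins are harmless in almost every sample.} Differentiating the Poisson weights gives $\partial\Psi/\partial a=-\E[1-h(z)]$. By Step 2, this exceeds $-\gamma$ for large $n$. So the maximizer has $a=N$.

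Now lower $a$ to $(1-\gamma)N$. This multiplies $Z$ by $e^{\gamma N}\langle(1-\gamma)^Y\rangle$. By maximality and Eq.~(\ref{conc}), the logarithm of this factor is w.h.p.\ at most $\gamma^2N+o(N)$. Jensen's inequality and $-\log(1-\gamma)\leq\gamma/(1-\gamma)$ then give $\langle Y\rangle\geq(1-\gamma)^2N-o(N)$.

Let $\mathbf w=(w_1,\dots,w_j)$ be independent uniform vertices, and write $(Y)_j=Y(Y-1)\cdots(Y-j+1)$. Shifting the Poisson weights by $j$ shows that $\E_{\mathbf w}h(\mathbf w)=\langle(Y)_j\rangle/N^j$. By convexity of $(Y-j)_+^j$, this is w.h.p.\ at least $(1-\gamma)^{2j}-o(1)$. Markov's inequality shows that, w.h.p.\ over the sample,
\begin{equation}
\PP_{\mathbf w}\big(h(\mathbf w)<\tfrac12\big)\leq4j\gamma+o(1).
\label{typical}
\end{equation}

{\it Step 4: an inverse moment.} Put $x_j=\E\,[Z/Z(G,P+\mathbf w)]$. A given set of $j$ pins of $P$ is discarded with $\langle\cdot\rangle$-probability $s^jZ(G,P-\text{these pins})/Z$. Since $P$ is a Poisson process, summing over ordered $j$-tuples gives
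\begin{equation}
x_j=\frac{\E\langle(L)_j\rangle}{(sN)^j}.
\label{mecke}
\end{equation}

The function $Z$ increases with $s$, and its value at $s=1/16$ is at least $16^{-|P|}$ times its value at $s=1$. Comparing the maximizer with $s=1/16$ thus gives $16s\leq1+\log16$. Hence $s<\frac14$.

Doubling $s$ multiplies $Z$ by
\begin{equation}
\Big\langle2^L\Big(\frac{1-2s}{1-s}\Big)^{|P|-L}\Big\rangle\geq\langle2^L\rangle\,e^{-2s|P|}.
\end{equation}
By maximality and Eq.~(\ref{conc}), w.h.p.\ $\log\langle2^L\rangle\leq18sN+o(N)$. As $30\log2>18$, the event $L>30sN$ has probability $o(1)$ under $\E\langle\cdot\rangle$. Also $L\leq|P|$ and $s\geq p$, so Eq.~(\ref{mecke}) gives $x_j\leq30^j+o(1)$.

Define
\begin{equation}
\Phi(\mathbf w)=\frac1{\max\{s,h(\mathbf w)\}}\leq\frac1p .
\end{equation}
One of the $j$ added pins is discarded with probability at most $js$. So $Z(G,P+\mathbf w)/Z\leq h(\mathbf w)+js\leq(j+1)/\Phi(\mathbf w)$. We conclude that
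\begin{equation}
\E\,\Phi(w_1,\dots,w_j)\leq60^j+o(1).
\label{moment}
\end{equation}

{\it Step 5: the maximizer has $s=p$.} We have $\partial\Psi/\partial s=N(x_1-1)/(1-s)$. If $s>p$, this derivative equals $16N$, and so $x_1=1+16(1-s)\geq13$. We show that in fact $x_1\leq3+o(1)$.

By Eq.~(\ref{ratios}), $x_1\leq\E\,\Phi(z)$ for a uniform vertex $z$. Let $U$ consist of $z$ and its neighbors. W.h.p.\ $U$ carries no pin of $P$, and the edges meeting $U$ form a tree whose ports $w_1,\dots,w_j$ are the vertices at distance two from $z$. Let $G_0$ be $G$ with these edges removed. Write $\mathbf w_{-i}$ for the list of ports with $w_i$ omitted.

Any coloring of $G_0$ can be changed on $U$ as follows. Give $z$ color 1. Give each neighbor of $z$ whichever of the colors 2 and 3 is rarer among its ports. This is where $q\geq3$ is used. A neighbor with $t$ ports not of color 1 acquires at most $\lfloor t/2\rfloor\leq\max\{t-1,0\}$ monochromatic edges. So for {\em every} $i$, the tree and the pin at $z$ together cost no more than pins on $\mathbf w_{-i}$.

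With probability $1-o(1)$ no fresh pin falls in $U$, and this event is independent of $\min(H+H_{\mathbf w_{-i}})$ in $G_0$. Since also $Z(G,P)\leq Z(G_0,P)$,
\begin{equation}
\Phi_G(z)\leq(1+o(1))\min_i\Phi_{G_0}(\mathbf w_{-i}).
\label{ball}
\end{equation}
For $j\leq1$ the minimum is read as 1. By Lemma~\ref{graft}(i), when averaging the right side we may replace $G_0$ by $G$ and take the ports independent and uniform.

Let $j\geq2$, fix the sample, and put $\varphi(x)=\PP_{\mathbf w}(\Phi(\mathbf w_{-1})>x)$. The Loomis--Whitney inequality~\cite{LW} states that the density of a subset of $\{1,\dots,n\}^j$ is at most the product of the densities of its $j$ projections to $j-1$ coordinates, each raised to the power $1/(j-1)$. Therefore
\begin{equation}
\PP_{\mathbf w}\Big(\min_i\Phi(\mathbf w_{-i})>x\Big)\leq\varphi(x)^{j/(j-1)}\leq\varphi(2)^{1/(j-1)}\varphi(x)\qquad(x\geq2).
\end{equation}
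By Eq.~(\ref{typical}), $\varphi(2)\leq4j\gamma+o(1)$ w.h.p. The exceptional samples contribute $o(1)$, because $\Phi\leq1/p$. Integrating over $x$ and using Eq.~(\ref{moment}), we obtain
\begin{equation}
x_1\leq2+\sum_{j\geq2}\PP(J=j)\,\min\big\{1,(4j\gamma)^{1/(j-1)}\big\}\,60^j+o(1).
\end{equation}
Here $J$ is the size of the second generation of a Poisson($\alpha'$) branching tree. We have $\E\,120^J\leq\exp(\bar\alpha e^{120\bar\alpha})$ for all $\alpha'\leq\bar\alpha$, so the tail of the sum is uniformly small. Each term tends to zero with $\gamma$. We can thus fix $\gamma$, depending only on $q$, so that the sum is at most 1. Then $x_1\leq3+o(1)$, and $s=p$ for large $n$.

{\it Step 6: few edges are deleted.} An edge $e$ of $G$ belongs to $D$ with $\langle\cdot\rangle$-probability $p\,Z(G-e,P)/Z$. Summing over the edges and using Eq.~(\ref{ratios}),
\begin{equation}
\E\langle|D|\rangle\leq\frac{p\alpha'n}{2}\left(\E\,\frac1{\max\{p,h(e)\}}+o(1)\right),
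\label{deleted}
\end{equation}
where $e=xy$ is now a uniformly random new edge.

Let $w_1,\dots,w_d$ be the neighbors of $y$, and let $G_0$ be $G$ with the edges at $y$ removed. If $y$ is given color 2, these edges and $e$ cost no more than pins on $w_1,\dots,w_d,x$. As in Eq.~(\ref{ball}), and because $s=p$, w.h.p.
\begin{equation}
\frac1{\max\{p,h(e)\}}\leq(1+o(1))\,\Phi_{G_0}(w_1,\dots,w_d,x).
\end{equation}
By Lemma~\ref{graft}(i) and Eq.~(\ref{moment}), the expectation in Eq.~(\ref{deleted}) is at most the Poisson average of $60^{d+1}$, plus $o(1)$. That average is at most $60e^{59\bar\alpha}$. Hence $\E\langle|D|\rangle\leq K_2pn+o(n)$.

Finally, $\min H\leq k$ implies $C(G)\leq k+|D|$. Since $\alpha'\geq\alpha$, this gives
\begin{equation}
\delta\leq\delta-\Lambda+K_2p=\delta-\Lambda/2,
\end{equation}
a contradiction. $\Box$

\section{Results}
\label{results}

The two propositions determine the critical behavior up to a double logarithm.

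\begin{theorem}
\label{main}
For every $q\geq3$ there are constants $c,K,\eps_0>0$ such that the following statements hold for $0<\eps<\eps_0$. Here $b$ denotes either the frozen backbone $b_=$ or the free backbone $b_{\neq}$.

(a) If $\alpha_n\to\alpha\in[1,\alpha_*+\eps]$, then
\begin{equation}
\limsup_{n\to\infty}\,b(n,\alpha_n)\leq K\,\frac{\log\log(1/\eps)}{\log(1/\eps)}.
\end{equation}
In particular, $b(n,\alpha_n)\to0$ if $\alpha\leq\alpha_*$.

(b) For every $0\leq\eps'<\eps$,
\begin{equation}
\liminf_{n\to\infty}\int_{\eps'}^{\eps}b(n,\alpha_*+x)\,dx\geq\int_{\eps'}^{\eps}\frac{c\,dx}{\log(1/x)}.
\end{equation}

(c) The ground state cost per vertex satisfies
\begin{equation}
c\,\frac{\eps}{\log(1/\eps)}\leq\psi(\alpha_*+\eps)\leq K\,\frac{\eps\log\log(1/\eps)}{\log(1/\eps)}.
\end{equation}
\end{theorem}

{\it Proof.} The Lipschitz bound gives $\psi(\alpha)\leq\eps/2$ for $\alpha\leq\alpha_*+\eps$. So Proposition~\ref{upper} applies with
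\begin{equation}
\ell=\left\lfloor\frac{\log(1/\eps)}{K_1\log\log(1/\eps)}\right\rfloor,
\end{equation}
which proves (a). Integrating Eq.~(\ref{slope}) and applying Fatou's lemma to $1-b_=$ gives the upper bound in (c).

Being Lipschitz, $\psi$ is absolutely continuous. Letting $\theta\to0$ in Proposition~\ref{lower} shows that
\begin{equation}
\psi'\,\log(16K_2/\psi)\geq\eta/3
\label{ode}
\end{equation}
almost everywhere on $(\alpha_*,\bar\alpha)$. Integration from $\alpha_*$ gives $\psi\log(16eK_2/\psi)\geq\eta\eps/3$ at $\alpha_*+\eps$. For small $\eps$ this forces $\psi(\alpha_*+\eps)\geq\eps^2$. Inserting this bound into the logarithm yields the lower bound in (c).

Inserting it into Eq.~(\ref{ode}) yields $\psi'(\alpha_*+x)\geq c/\log(1/x)$ for almost every small $x$. By Eq.~(\ref{slope}), the integral of $b_=$ over an interval converges to twice the increment of $\psi$. This proves (b) for $b_=$. Equation~(\ref{compare}) proves it for $b_{\neq}$, after decreasing $c$. $\Box$

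The simulations of Ref.~\cite{BP} use graphs $G(n,m)$ with exactly $m=\alpha n/2$ edges. Part (c) concerns the same function $\psi$ in that ensemble, and part (a) holds there too. Indeed, conditioning on a graft leaves a uniform graph with boundedly fewer vertices and edges, and the second moment estimate for $N_F$ is unchanged. Taking grafts made of isolated vertices and isolated edges shows that bounded shifts of $n$ and $m$ only add or remove such components, up to $o(1)$ in total variation. So Lemma~\ref{graft}(i) and (ii) hold if boundedly many isolated edges are also ignored. These do not affect the cost, and they change the backbone fractions by $O(1/n)$. The proof of Proposition~\ref{upper} then applies as written.

Part (a) also controls individual graphs. Reference~\cite{BP} found a bimodal distribution at the transition, with about half of the instances having a frozen backbone above 10\%. By Markov's inequality, the weight of any such mode tends to zero as $n\to\infty$. This is compatible with the sudden freezing seen in Ref.~\cite{CG}, which occurs at a number of edges that depends on the graph. Part (b) suggests why a plateau was observed, since a decay as slow as $1/\log(1/\eps)$ is hard to distinguish from a jump. Our constants are far too crude, however, for a quantitative comparison at $n\leq512$.

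\section{Conclusions}
\label{conclusion}

For every $q\geq3$, the frozen and free backbones of MAX-$q$-COL vanish continuously at the phase transition, and the ground state cost leaves zero with zero slope. The approach to zero is logarithmic. This separates $q\geq3$ from two colors, where the cost grows like $\eps^3$, and also from a first-order transition, where it would grow like $\eps$. A jump of the ground state backbone therefore cannot be what makes 3-coloring hard near its threshold.

Three points are not settled here. First, our bounds differ by a factor $\log\log(1/\eps)$. It comes from the factorials in Eq.~(\ref{beta}), that is, from the rarity of vertices of high degree, and we expect the lower bound to give the true order. Second, the lower bound on the backbones is proved for averages over arbitrarily short intervals, rather than at each single $\alpha$. Third, we neither compute $\alpha_*$ nor show that it equals the threshold for perfect colorability. Continuity does not depend on that equality, since Theorem~\ref{main}(a) applies at both points.

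\end{document}
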